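\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bV}{\mathbb{V}}\newcommand{\bE}{\mathbb{E}}
\newcommand{\sP}{\mathscr{P}}\newcommand{\sQ}{\mathscr{Q}}\newcommand{\sO}{\mathscr{O}}
\newcommand{\sG}{\mathscr{G}}\newcommand{\sL}{\mathscr{L}}\newcommand{\sK}{\mathscr{K}}
\newcommand{\Char}{\operatorname{Char}}\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Topological hyperbolicity]{Topological hyperbolicity of families of irregular varieties of general type}
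\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth families of $n$-folds of general type whose Albanese image has Kodaira dimension at least $n-1$. For complete families of minimal $n$-folds we only require Kodaira dimension at least $n-2$. We show that the periods of a suitable \'etale cover of the fibers detect the whole variation of the family. This has two consequences for such families.
\begin{itemize}
\item \textbf{Topological hyperbolicity:} the fundamental group of the base contains a non-abelian free group unless the family is birationally isotrivial. This confirms a conjecture of Zuo in these cases.
\item \textbf{Positivity:} if the variation is maximal, the logarithmic cotangent bundle of the base is weakly positive, as asked by Viehweg and Zuo.
\end{itemize}
The results apply in particular to all complete families of minimal threefolds of general type with irregularity at least four. The two problems are not settled here for arbitrary fibers.
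\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. Let $f:X\to U$ be a smooth projective family of varieties of general type. When $U$ and the fibers are curves and $f$ is not isotrivial, the hyperbolicity part of the geometric Shafarevich conjecture, proved by Par\v{s}in and Arakelov, says that $U$ is hyperbolic. Let $\overline U$ be a smooth compactification with normal crossing boundary $D$. There are three ways to express this conclusion.
\begin{description}
\item[Canonical positivity] $\omega_{\overline U}(D)$ is big.
\item[Cotangent positivity] $\Omega_{\overline U}(\log D)$ is positive.
\item[Topological hyperbolicity] $\pi_1(U)$ has exponential growth.
\end{description}
Over a base of higher dimension these are different statements.

The first is Viehweg's hyperbolicity conjecture. It is a theorem for families of maximal variation, by Viehweg-Zuo \cite{VZ02}, Campana-P\u{a}un \cite{CP19} and Popa-Schnell \cite{PS17}. Shentu \cite{She23,She26} develops its quantitative form, the Arakelov type inequalities, and applies it to deformation boundedness. All these arguments use the Hodge structure of a \emph{ramified} cover of the fibers. That cover degenerates along an auxiliary divisor of $U$, so its monodromy is not a representation of $\pi_1(U)$.

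The second statement, in the form of weak positivity, is a problem of Viehweg-Zuo \cite{VZ02}. The third is a conjecture of Zuo \cite[Conjecture 8.1.3]{Zuo22}. Both hold when the period map is generically finite (see \cite{Zuo00,LSZ}). L\"u-Sun-Zuo \cite{LSZ} also prove a weak form of the third for elliptic surfaces without multiple fibers. The difficulty is that the period map of varieties of general type can have positive dimensional fibers, already for surfaces \cite{BC04}.

Our aim is to overcome this failure for a large class of irregular varieties by using \emph{unramified} covers.

\subsection{The variation is detected by \'etale covers}
For a projective manifold $F$, let $\alpha(F)$ be the Kodaira dimension of the image of its Albanese map. Let $\widetilde\alpha(F)$ be the maximum of $\alpha(F')$ over all connected finite \'etale covers $F'\to F$. Both numbers are constant in smooth projective families (Lemma \ref{lem_alpha}).

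Let $f:X\to U$ be a smooth projective morphism to a smooth connected quasi-projective variety, whose fibers $F$ are connected $n$-folds of general type. We consider the following conditions.
\begin{enumerate}
\item[(A)] $\widetilde\alpha(F)\geq n-1$.
\item[(B)] $\widetilde\alpha(F)\geq n-2$, $U$ is projective, and every fiber has nef canonical bundle.
\end{enumerate}
No smoothness, flatness or finiteness is required of the Albanese map.

A characteristic subgroup $N\subset\pi_1(F)$ of finite index defines a Galois cover $F_N\to F$ with group $G_N$. The algebras $\bigoplus_i\operatorname{End}_{G_N}H^i(F_N,\bQ)$ form a polarizable integral variation of Hodge structure $\bE_N$ on the whole of $U$ (\S\ref{section_covers}).

\begin{thm}\label{thm_main_torelli}
Assume (A) or (B). Then there is an $N$ such that the period map of $\bE_N$ has generic rank at least $\Var(f)$.
\end{thm}

Under (B) the fibers of the Albanese map may be arbitrary minimal surfaces of general type, for which no Torelli theorem is available. A Chern class inequality takes its place.

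\subsection{Hyperbolicity of the base}
\begin{thm}\label{thm_main_hyperbolic}
Assume (A) or (B). Then the following hold.
\begin{enumerate}
\item If $f$ is not birationally isotrivial, then $\pi_1(U)$ contains a non-abelian free group. In particular it is non-amenable and has exponential growth.
\item If $\Var(f)=\dim U$, then $\Omega_{\overline U}(\log D)$ is weakly positive for every smooth projective compactification with simple normal crossing boundary $D$.
\end{enumerate}
\end{thm}

Following \cite{LSZ}, a variety $U$ is \emph{topologically hyperbolic} if the following holds for every positive dimensional closed subvariety $Z$ with normalization $Z^\nu$: the group $\pi_1(Z^\nu)$ has exponential growth, and its image in $\pi_1(U)$ is infinite and non-abelian.

\begin{cor}\label{cor_main}
Let $U$ be a possibly singular quasi-projective variety carrying a smooth family of canonically polarized $n$-folds with quasi-finite classifying map. Assume that $\widetilde\alpha(F)\geq n-1$, or that $U$ is projective and $\widetilde\alpha(F)\geq n-2$. Then $U$ is topologically hyperbolic.
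\end{cor}

\begin{exmp}[Low dimensions]
By Ueno's theorem \cite[\S10]{Ueno}, $\alpha(F)=0$ if and only if the Albanese map is surjective. Hence $\alpha(F)\geq1$ if $q(F)>n$. The same holds if $F$ dominates a curve of genus at least two. So the theorems apply to surfaces of general type with $q\geq3$ over any base, and to minimal threefolds of general type with $q\geq4$ over any projective base.
\end{exmp}

\begin{rmk}[What is not proved]
This falls short of Zuo's conjecture and of the problem of Viehweg-Zuo in general. For example, we say nothing about simply connected surfaces over a non-complete base, or about simply connected threefolds. Taking products with fixed curves of genus two shows that lowering the bound by one in (A), respectively (B), would include these two cases.
\end{rmk}

The proof begins by showing that a family of perverse sheaves on an abelian variety is constant up to translation if its twisted cohomology always has finite monodromy. The idea of passing from invariant vectors in twisted cohomology to constant perverse subsheaves, by generic vanishing, comes from Lawrence-Sawin \cite{LS} and Javanpeykar-Kr\"amer-Lehn-Maculan \cite{JKLM}. They prove big monodromy for smooth subvarieties of abelian varieties using Tannaka groups. We need less about the monodromy, but we need it for the arbitrary sheaves produced by the decomposition theorem. The Chern class argument in case (B) is a variant of Miyaoka's proof of the pseudo-effectivity of $c_2$ \cite{Miy87}, with an analysis of equality.

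Section \ref{section_perverse} treats families of perverse sheaves. Section \ref{section_Albanese} constructs $\bE_N$ and describes the Albanese map when all the periods are constant. Section \ref{section_curves} deals with Albanese fibers of dimension at most one, and Section \ref{section_surfaces} with fibers of dimension two. The main results are proved in Section \ref{section_proofs}.

\medskip
\textbf{Notations:}
\begin{itemize}
\item $\Char(V)=\operatorname{Hom}(\pi_1(V),\bC^\ast)$. For $\chi\in\Char(V)$, we write $L_\chi$ for the associated local system and for its pullbacks.
\item $\Stab(Y)$ is the group of translations that preserve a subvariety $Y$ of an abelian variety. For irreducible $Y$ one has $\kappa(Y)=\dim Y-\dim\Stab(Y)$ \cite[\S10]{Ueno}.
\item A smooth projective family of varieties of general type is \emph{birationally isotrivial} if all its fibers are birational. By invariance of plurigenera, such a family defines a morphism to the moduli space of canonical models \cite{Kol23}. Thus the fibers in a given birational class lie over a Zariski closed subset of the base, and $\Var(f)$ is the dimension of the image of this morphism.
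\end{itemize}

\section{Families of perverse sheaves on an abelian variety}\label{section_perverse}
\subsection{Generic vanishing}
We use the following results of Kr\"amer-Weissauer \cite{KW15} and Schnell \cite{Sch15}.

\begin{thm}\label{thm_GV}
Let $A$ be an abelian variety.
\begin{enumerate}
\item If $\sQ$ is a perverse sheaf on $A$, then $H^i(A,\sQ\otimes L_\chi)=0$ for all $i\neq0$ and all $\chi$ in a dense Zariski open subset of $\Char(A)$. In particular the Euler characteristic of $\sQ$ is non-negative.
\item If $\sQ$ is a simple perverse sheaf with Euler characteristic zero, then its support has a positive dimensional stabilizer.
\item For every constructible complex $\sK$ and every $i$, the set $\{\chi\mid H^i(A,\sK\otimes L_\chi)\neq0\}$ is a finite union of translates of subgroups $\Char(A/B)$, where $B\subset A$ is an abelian subvariety.
\end{enumerate}
\end{thm}

\subsection{Finite monodromy}
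Let $C$ be a smooth connected quasi-projective curve, and let $p_A,p_C$ be the projections of $A\times C$.

\begin{prop}\label{prop_perverse}
Let $\sP$ be a simple perverse sheaf on $A\times C$ whose support $\mathcal Y$ dominates $C$. Assume the following.
\begin{enumerate}
\item The general fiber $Y_c$ of $\mathcal Y\to C$ is irreducible and has finite stabilizer.
\item For every torsion $\chi\in\Char(A)$, the sheaf $\bV_\chi:=R^{-1}p_{C\ast}(\sP\otimes L_\chi)$ is a local system with finite monodromy on a dense open subset of $C$.
\end{enumerate}
Then there are a connected finite \'etale cover $\pi:C'\to C^o$ of a dense open subset $C^o\subset C$ and a morphism $v:C'\to A$ with the following property. The pullback of $\sP$ under $(x,c)\mapsto(x+v(c),\pi(c))$ is a direct sum of sheaves $\sQ_j\boxtimes L_j[1]$, where the $\sQ_j$ are simple perverse sheaves on $A$ with a common support and the $L_j$ are local systems of rank one on $C'$.
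\end{prop}

\begin{proof}
Shrink $C$ so that the strata of a Whitney stratification adapted to $\sP$ are submersive over $C$, and so that (1) holds for every $c$. Then each $\sP_c:=\sP|_{A\times\{c\}}[-1]$ is perverse, and $R^ip_{C\ast}(\sP\otimes L_\chi)$ is a local system for all $i$ and $\chi$.

Some simple constituent of $\sP_c$ has support $Y_c$. By Theorem \ref{thm_GV}, the Euler characteristic $r$ of $\sP_c$ is therefore positive. Moreover there is a dense open set $\Lambda\subset\Char(A)$ such that, for $\chi\in\Lambda$, the local system $\bV_\chi$ has rank $r$ and the other direct images vanish.

\textbf{Step 1: Invariant vectors.}
By Jordan's theorem, a finite subgroup of ${\rm GL}_r(\bC)$ has an abelian subgroup whose index is bounded in terms of $r$. The group $\pi_1(C)$ has only finitely many subgroups of bounded index. Hence there is a single connected finite \'etale cover $C_1\to C$ on which $\bV_\chi$ is a direct sum of local systems of rank one, for every torsion $\chi\in\Lambda$. Let $\sP_1$ be the pullback of $\sP$ to $A\times C_1$. For each such $\chi$ we find $\psi_\chi\in\Char(C_1)$ with
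\begin{align}\label{align_nonzero}
H^{-1}\big(A\times C_1,\sP_1\otimes L_\chi\otimes L_{\psi_\chi}\big)=H^0(C_1,\bV_\chi\otimes L_{\psi_\chi})\neq0.
\end{align}

Let $\overline C_1$ be the smooth compactification of $C_1$, and let $J$ be its Jacobian. At a puncture of $C_1$, the nearby cycles satisfy $\Psi(\sP_1\otimes L_\chi)=\Psi(\sP_1)\otimes L_\chi$, and they commute with the proper direct image under $p_C$. So the eigenvalues of the local monodromy of $\bV_\chi$ are among those of the monodromy of $\Psi(\sP_1)$. These form a finite set independent of $\chi$.

It follows that the $\psi_\chi$ lie in finitely many cosets of $\Char(\overline C_1)=\Char(J)$. The torsion points of $\Lambda$ are Zariski dense. Hence there is a $\psi_0$ such that $\psi_\chi\in\psi_0\Char(J)$ for a Zariski dense set of $\chi$.

\textbf{Step 2: The translation.}
Let $j:C_1\to J$ be an Abel-Jacobi map, and put
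$$\sK:=R({\rm Id}\times j)_\ast(\sP_1\otimes L_{\psi_0}),\qquad
\Sigma:=\{\eta\in\Char(A\times J)\mid H^{-1}(A\times J,\sK\otimes L_\eta)\neq0\}.$$
By (\ref{align_nonzero}), $\Sigma$ dominates $\Char(A)$. By Theorem \ref{thm_GV}-(3), it contains a coset $\rho\Char((A\times J)/B)$ which dominates $\Char(A)$. This means that $B\cap(A\times0)$ is finite.

By Poincar\'e reducibility we may enlarge $B$ to a complement of $A\times 0$ up to isogeny. The coset shrinks, so it still lies in $\Sigma$. Now $B\to J$ is an isogeny and the restriction $\Char((A\times J)/B)\to\Char(A)$ is surjective.

Let $C_2$ be a connected component of $C_1\times_JB$, let $\pi_2:C_2\to C_1$ be the projection, and write the map $C_2\to B\subset A\times J$ as $(v,j\pi_2)$. Consider the finite \'etale morphism
$$\tau:A\times C_2\to A\times C_1,\qquad(x,c)\mapsto(x+v(c),\pi_2(c)),$$
and put $\sP_2:=\tau^\ast\sP_1$. The composition $({\rm Id}\times j)\tau$ is congruent to $(x,c)\mapsto(x,0)$ modulo $B$. So it pulls $\eta\in\Char((A\times J)/B)$ back to $(\eta|_A,1)$.

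Pullback by a finite \'etale map is injective on cohomology. We conclude that there is one local system $L$ of rank one on $C_2$ such that
\begin{align}\label{align_nonzero2}
H^{-1}(A\times C_2,\sP_2\otimes L^{-1}\otimes L_\chi)\neq0\qquad\text{for every }\chi\in\Char(A).
\end{align}

\textbf{Step 3: A constant summand.}
The complex $\sK':=Rp_{A\ast}(\sP_2\otimes L^{-1})$ has perverse cohomology only in degrees $\geq-1$ \cite[4.2.4]{BBD}. Let $\sQ':={}^pH^{-1}(\sK')$. By Theorem \ref{thm_GV}-(1), the group (\ref{align_nonzero2}) equals $H^0(A,\sQ'\otimes L_\chi)$ for general $\chi$. Thus $\sQ'\neq0$.

By adjunction, the morphism $\sQ'[1]\to\sK'$ gives a nonzero morphism $p_A^\ast\sQ'[1]\to\sP_2\otimes L^{-1}$. The essential image of $p_A^\ast[1]$ is stable under subquotients \cite[4.2.6]{BBD}, and $\sP_2$ is semisimple. Hence $\sP_2$ has a simple summand of the form $\sQ\boxtimes L[1]$.

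Let $Y$ be the support of $\sQ$. The support of $\sP_2$ is irreducible, since all its components dominate $C_2$ and its fibers are irreducible. As $\sP_2$ is an \'etale pullback of a simple sheaf, each of its simple summands has full support. Therefore the fiber of $\mathcal Y$ below $c\in C_2$ is $Y+v(c)$.

\textbf{Step 4: The other summands.}
Choose a Galois finite \'etale cover $C'\to C$ dominating $C_2$, and pull back $v$ and the summand just found. The sum of the Galois conjugates of this summand descends to a nonzero subobject of $\sP$. Since $\sP$ is simple, the pullback of $\sP$ is a direct sum of such conjugates.

The conjugate by $\gamma$ becomes an exterior product after translation by $v\circ\gamma$. Since $Y+v(\gamma c)=Y+v(c)$, the morphism $v\circ\gamma-v$ takes values in the finite group $\Stab(Y)$, so it is constant. Thus every conjugate is already an exterior product after translation by $v$.
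\end{proof}

\section{\'Etale covers and the Albanese map}\label{section_Albanese}
\subsection{The Kodaira dimension of the Albanese image}
\begin{lem}\label{lem_alpha}
The numbers $\alpha(F)$ and $\widetilde\alpha(F)$ are constant in a smooth projective family over a connected base. If $F'\to F$ is a connected finite \'etale cover, then $\alpha(F')\geq\alpha(F)$.
\end{lem}

\begin{proof}
Let $a:F\to A$ be the Albanese map, $Y:=a(F)$ and $d:=\dim Y$. Then $d$ is the largest integer such that $\wedge^{2d}H^1(F,\bR)\to H^{2d}(F,\bR)$ is nonzero, so it is constant in the family. If $h$ is a relatively ample class, then
$$\xi:=a_\ast(h^{n-d}\cap[F])\in\wedge^{2d}H_1(F,\bR)$$
is locally constant, and it is a positive multiple of $[Y]$.

Identify $H_1(F,\bR)$ with the Lie algebra of $A$ and fix a flat K\"ahler form $\omega$ on $A$. The class $[Y]$ is the integral over $Y_{\rm reg}$ of its oriented unit tangent $2d$-vectors. So $w\wedge\xi=0$ if $w$ is everywhere tangent to $Y_{\rm reg}$. Conversely, $\langle\omega^{d+1},w\wedge\sqrt{-1}w\wedge\xi\rangle$ is a positive multiple of the integral of the squared length of the normal component of $w$. Hence $\{w\mid w\wedge\xi=0\}$ is exactly the Lie algebra of $\Stab(Y)$, and $\alpha(F)$ is constant. Finite \'etale covers extend to nearby fibers, so $\widetilde\alpha(F)$ is constant as well.

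For the last claim, the homomorphism of Albanese varieties maps the Albanese image $Y'$ of $F'$ onto $Y$ and maps $\Stab(Y')$ into $\Stab(Y)$. Hence $Y'/\Stab(Y')$ dominates $Y/\Stab(Y)$.
\end{proof}

\subsection{The variation of Hodge structure $\bE_N$}\label{section_covers}
Let $f:X\to U$ be a smooth projective morphism with connected fibers over a connected variety. Let $N\subset\pi_1(F)$ be a characteristic subgroup of finite index, and put $G_N:=\pi_1(F)/N$.

If $f$ has a section, then $\pi_1(X)=\pi_1(F)\rtimes\pi_1(U)$. The subgroup $N\rtimes\pi_1(U)$ defines a finite \'etale cover $X_N\to X$. The morphism $X_N\to U$ is smooth and projective, has fiber $F_N$, and has a section. This construction commutes with base change.

In general we apply the construction to $X\times_UX\to X$ with its diagonal section. The groups $H^i(F_N,\bQ)$ then form polarizable integral variations of Hodge structure $\bV^i_N$ on $X$. Over a fiber $F\subset X$ the family of covers is $(F_N\times F_N)/G_N\to F$. Therefore $\pi_1(F)$ acts on $H^i(F_N,\bQ)$ through $G_N$, and $\bV^i_N$ has locally constant periods along $F$.

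The image of $\pi_1(F)$ is normal in $\pi_1(X)$ with quotient $\pi_1(U)$. Hence $\bigoplus_i\operatorname{End}_{G_N}H^i(F_N,\bQ)$ is a subvariation of $\bigoplus_i\operatorname{End}\bV^i_N$ which descends to $U$. This is $\bE_N$.

\begin{lem}\label{lem_end}
Assume that $U$ is smooth, and let $w$ be a tangent vector of $X$. Then $df(w)$ is in the kernel of the differential of the period map of $\bE_N$ if and only if $w$ is in the corresponding kernel for every $\bV^i_N$.
\end{lem}

\begin{proof}
The Higgs field $\theta(w)$ of $\bigoplus_i\bV^i_N$ is a nilpotent element of the semisimple algebra $\bigoplus_i\operatorname{End}_{G_N}H^i(F_N,\bC)$. The Higgs field of $\bE_N$ in the direction $df(w)$ is ${\rm ad}\,\theta(w)$. A central nilpotent element of a semisimple algebra is zero.
\end{proof}

We also recall a standard consequence of two theorems of Deligne and Tits.

\begin{lem}\label{lem_tits}
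For a polarizable integral variation of Hodge structure on a smooth connected quasi-projective variety, the following are equivalent.
\begin{enumerate}
\item The period map is constant.
\item The monodromy group is finite.
\item The monodromy group contains no non-abelian free group.
\end{enumerate}
\end{lem}

\begin{proof}
Under (1) the monodromy preserves a lattice and a positive definite form, which gives (2). The theorem of the fixed part gives the converse. Under (3) the monodromy group is virtually solvable \cite{Tits}. The identity component of its Zariski closure is semisimple \cite[4.2.9]{Del71}, \cite{Schmid}, hence trivial.
\end{proof}

\subsection{Families with constant periods}
Let $g:X\to C$ be a smooth projective morphism with connected fibers and a section, where $C$ is a smooth connected curve. We say that $g$ has \emph{virtually constant periods} if the monodromy of $X_N\to C$ on $H^\ast(F_N,\bQ)$ is finite for every $N$. This property is preserved by base change. It passes from $X$ to $X_N$, because a characteristic subgroup of $N$ is characteristic in $\pi_1(F)$.

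\begin{prop}\label{prop_constant}
Assume that $g$ has virtually constant periods. After a finite, possibly ramified, base change of $C$, there are
\begin{itemize}
\item a projective variety $Y$ with $\dim Y=\alpha(F)$ and a surjective morphism $a:X\to Y\times C$ over $C$,
\item a connected finite \'etale cover $Z\to Y^o$ of a smooth dense open subset of $Y$, and
\item a dense open subset $W\subset Y^o\times C$, with preimage $W'\subset Z\times C$,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item Over $W$, the morphism $a$ factors through a smooth projective morphism $h:a^{-1}(W)\to W'$ with connected fibers.
\item The monodromy of every $R^ih_\ast\bQ$ factors through the surjection $\pi_1(W')\to\pi_1(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a finite \'etale base change, $R^1g_\ast\bZ$ is constant. The relative Albanese variety is then a product $A_0\times C$, and we normalize the Albanese map $X\to A_0\times C$ to be zero on the section. By the proof of Lemma \ref{lem_alpha}, the identity component $B_0$ of the stabilizer of the image of $X_c$ does not depend on $c$. Put $A:=A_0/B_0$, and let $a:X\to A\times C$ be the induced morphism. The fibers of its image $\mathcal Y$ over $C$ are irreducible of dimension $\alpha(F)$ and have finite stabilizer.

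By the decomposition theorem \cite{BBD}, $Ra_\ast\bC_X$ is a direct sum of shifts of simple perverse sheaves. Let $\sP$ be one of them with support $\mathcal Y$. Let $\chi\in\Char(A)$ have order $m$, and let $N$ be the kernel of $\pi_1(F)\to H_1(F,\bZ/m)$. Then $a^\ast L_\chi$ is trivial on $X_N$. So the cohomology of the fibers of $g$ with coefficients in $a^\ast L_\chi$ is a direct summand of the cohomology of the fibers of $X_N\to C$, and it has finite monodromy. It contains $R^{-1}p_{C\ast}(\sP\otimes L_\chi)$ as a direct summand. Hence Proposition \ref{prop_perverse} applies to $\sP$.

We pass to a common cover of $C$ for the finitely many such $\sP$. Each of the resulting morphisms $v$ satisfies $Y_c=Y+v(c)$ for a fixed $Y$ with finite stabilizer. So any two of them differ by a constant, and one $v$ serves for all. Replace $C$ by its normalization in this cover. Since $A$ is proper, $v$ extends to all of $C$. After replacing $a$ by $a-v\circ g$ we have $\mathcal Y=Y\times C$.

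Choose dense open subsets $Y^o\subset Y_{\rm reg}$ and $C^o\subset C$ over which all the $\sQ_j$ and $L_j$ are shifted local systems. Choose $W\subset Y^o\times C^o$ over which $a$ is smooth and the summands with smaller support vanish. Then
$$R^ia_\ast\bC|_W\simeq\bigoplus_j(M_j\boxtimes L_j)|_W,$$
where the $M_j$ are local systems on $Y^o$ and the $L_j$ have rank one.

On a general curve $W\cap(\{y\}\times C)$ this variation of Hodge structure has abelian monodromy. By Lemma \ref{lem_tits} every $L_j$ has finite order, and a further base change makes them trivial. Now the monodromy of each $R^ia_\ast\bC|_W$ factors through the surjection $\pi_1(W)\to\pi_1(Y^o)$.

For $i=0$ this says that the Stein factorization of $a$ over $W$ is pulled back from a finite \'etale cover $Z\to Y^o$, which proves (1). The representation of $\pi_1(W')$ on the cohomology of a fiber of $h$ is a summand of its representation on the cohomology of a fiber of $a$. This proves (2).
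\end{proof}

\section{Albanese fibers of dimension at most one}\label{section_curves}
\begin{prop}\label{prop_curves}
Let $g:X\to C$ have virtually constant periods, with fibers of general type and $\alpha(F)\geq n-1$. Then $g$ is birationally isotrivial.
\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{prop_constant}. If $\alpha(F)=n$, then $h$ is an isomorphism and $X$ is birational to $Z\times C$ over $C$.

If $\alpha(F)=n-1$, the fibers of $h$ are curves of some genus $\gamma\geq2$, because $F$ is of general type. The local system $R^1h_\ast\bZ$ is pulled back from $Z$. Let $Z_3\to Z$ be a Galois finite \'etale cover, with group $\Delta$, which trivializes its reduction modulo $3$. Let $W_3\subset Z_3\times C$ be the preimage of $W'$.

We obtain a $\Delta$-equivariant classifying map $\mu:W_3\to M_\gamma[3]$ to the fine moduli space of curves with level $3$ structure. Along each fiber of $W_3\to Z_3$ the monodromy is trivial, so the periods are constant. By Torelli's theorem $\mu$ is constant on these connected fibers.

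After shrinking $Z$, the map $\mu$ therefore factors through a $\Delta$-equivariant morphism $Z_3\to M_\gamma[3]$. Let $\mathcal C\to Z_3$ be the pullback of the universal curve. The pullback of $h$ to $W_3$ is $\Delta$-equivariantly isomorphic to the restriction of $\mathcal C\times C$. Hence $X$ is birational to $(\mathcal C/\Delta)\times C$ over $C$.
\end{proof}

\section{Albanese fibers of dimension two}\label{section_surfaces}
In this section $g:X\to C$ is a smooth projective family of connected $n$-folds of general type with nef canonical bundles, over a projective curve of genus $b\geq1$. Let $K:=K_{X/C}$ and $c_2:=c_2(\Omega_{X/C})$, and let $F$ also denote the class of a fiber. We fix a surjective morphism $a:X\to Y\times C$ over $C$, with $Y$ projective of dimension $n-2$. Let $M$ be the pullback to $X$ of a very ample divisor on $Y$.

A connected component $G$ of a general fiber of $a$ is a smooth surface with trivial normal bundle in $F$. Since such surfaces cover $X$, the divisor $K_G=K|_G$ is nef and big. The cycle $FM^{n-2}$ is numerically a positive multiple of $G$.

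\subsection{A strict Chern class inequality}
\begin{prop}\label{prop_c2}
If $g$ is not birationally isotrivial, then $c_2KM^{n-2}>0$.
\end{prop}

\begin{proof}
\textbf{Step 1: Positivity of $K$.}
For $m$ large and divisible, $mK$ is relatively generated by the base point free theorem. The bundle $g_\ast\sO_X(mK)$ is ample, by the theorem of Kawamata and Viehweg (\cite{Kaw85}; see also \cite[Theorem 3.1.1]{Zuo22}). Hence $K-\epsilon F$ is nef for some $\epsilon>0$. In particular $K$ is nef, and it is big because it is big on the fibers. Its restriction to a general fiber of $X\to Y$ is then nef and big, so
$$\nu:=K^3M^{n-2}>0.$$
Since $b\geq1$, the divisor $K_X$ is nef. By \cite[Theorem 1.2]{CP19}, every torsion free quotient of $\Omega_X$ has pseudo-effective determinant. The same therefore holds for $\Omega_{X/C}$.

\textbf{Step 2: The Harder-Narasimhan filtration.}
Take the Harder-Narasimhan filtration of $\Omega_{X/C}$ with respect to the nonzero curve class $K^2M^{n-2}$, which is a product of nef divisors. Let $\sG_1,\dots,\sG_k$ be its graded pieces. Write $r_i$ for their ranks, and put
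$$D_i:=c_1(\sG_i),\qquad d_i:=D_iK^2M^{n-2},\qquad\mu_i:=d_i/r_i.$$
Then $\sum d_i=\nu$, and Step 1 gives $\mu_1>\dots>\mu_k\geq0$.

Bogomolov's inequality for nef polarizations \cite[Theorem 3.2]{Lan04} and the Hodge index theorem give
$$\big(D_i^2-2c_2(\sG_i)\big)KM^{n-2}\leq\frac{D_i^2KM^{n-2}}{r_i}\leq\frac{d_i^2}{r_i\nu}=\frac{d_i\mu_i}{\nu}.$$
The Chern character is additive, so the left hand sides add up to $\nu-2c_2KM^{n-2}$. Hence
\begin{align}\label{align_c2}
2c_2KM^{n-2}\geq\nu-\sum_i\frac{d_i\mu_i}{\nu}\geq\nu-\mu_1\geq0.
\end{align}

\textbf{Step 3: Equality is impossible.}
Suppose that $c_2KM^{n-2}=0$. By (\ref{align_c2}) we have $\mu_1=\nu$, so $r_1=1$ and $d_1=\nu$. Thus $\sL:=\sG_1$ is a saturated subsheaf of rank one of $\Omega_{X/C}$, hence a line bundle. The class $P:=K-c_1(\sL)$ is pseudo-effective and satisfies $PK^2M^{n-2}=0$. In the equality
$$0=PK(K-\epsilon F)M^{n-2}+\epsilon PKFM^{n-2}$$
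both terms are non-negative. Therefore $PKFM^{n-2}=0$, which means that
$$c_1(\sL|_G)\cdot K_G=K_G^2>0.$$

For general $G$ the map $\sL|_G\to\Omega_F|_G$ is nonzero. The kernel of $\Omega_F|_G\to\Omega_G$ is a trivial bundle, which receives no nonzero map from a line bundle of positive degree with respect to $K_G$. So $\sL|_G$ injects into $\Omega_G$.

The cotangent bundle of a minimal surface of general type is semistable with respect to its canonical class \cite{Eno88}. This gives $c_1(\sL|_G)\cdot K_G\leq K_G^2/2$, a contradiction.
\end{proof}

\subsection{Constant periods force equality}
\begin{prop}\label{prop_surfaces}
Let $g:X\to C$ be a family with virtually constant periods over a projective curve. Assume that the fibers are of general type, have nef canonical bundle, and satisfy $\alpha(F)=n-2$. Then $g$ is birationally isotrivial.
\end{prop}

\begin{proof}
After a finite base change we may assume that $b\geq1$ and that the conclusion of Proposition \ref{prop_constant} holds. By Proposition \ref{prop_c2} it suffices to show that $c_2KM^{n-2}=0$.

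The cycle $M^{n-2}$ is numerically a multiple of a general fiber of $X\to Y$. Let $T$ be a connected component of such a fiber. It is a smooth projective threefold with trivial normal bundle in $X$. It is the closure of $h^{-1}(W'\cap(\{z\}\times C))$ for some $z\in Z$. So $t:=g|_T:T\to C$ has connected general fiber $G$, and its monodromy on $H^\ast(G,\bQ)$ is trivial by Proposition \ref{prop_constant}-(2). Note that $t$ may have singular fibers.

By Koll\'ar \cite[Theorem 2.6]{Kol86}, $R^it_\ast\omega_{T/C}$ is the canonical extension of the Hodge bundle with fiber $H^i(G,\omega_G)$. The variation of Hodge structure is constant, so this bundle is trivial. The Leray spectral sequence gives
\begin{align}\label{align_chi1}
\chi(T,\omega_T)=(b-1)\chi(G,\sO_G).
\end{align}

Put $\kappa:=t^\ast K_C$, so that $\kappa^2=0$. The normal bundle of $T$ is trivial and $g$ is smooth, so
$$c(\Omega_T)=c(\Omega_X|_T)=c(\Omega_{X/C}|_T)(1+\kappa).$$
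Thus on $T$ we have $K_T=K+\kappa$ and $c_2(T)=c_2+K\kappa$. Moreover $c_2|_G=c_2(G)$. The Riemann-Roch theorem and Noether's formula give
\begin{align}\label{align_chi2}
24\chi(T,\omega_T)=K_Tc_2(T)&=c_2K\cdot T+(2b-2)\big(K_G^2+c_2(G)\big)\\\nonumber
&=c_2K\cdot T+24(b-1)\chi(G,\sO_G).
\end{align}
Comparing (\ref{align_chi1}) with (\ref{align_chi2}), we get $c_2K\cdot T=0$. Summing over the components $T$ proves the claim.
\end{proof}

\section{Proofs of the main results}\label{section_proofs}
\begin{prop}\label{prop_isotrivial}
Let $f:X\to U$ satisfy (A) or (B). If every $\bE_N$ has constant period map, then $f$ is birationally isotrivial.
\end{prop}

\begin{proof}
By Lemmas \ref{lem_end} and \ref{lem_tits}, every $\bV^i_N$ has finite monodromy on $X$. Any two points of $X$ lie in the image of a smooth connected curve $C\to X$, which we take projective in case (B). The family $g:X\times_UC\to C$ has a section and has virtually constant periods. It suffices to show that $g$ is birationally isotrivial.

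Every subgroup of finite index of $\pi_1(F)$ contains a characteristic subgroup of finite index. By Lemma \ref{lem_alpha} we can choose $N$ with $\alpha(F_N)=\widetilde\alpha(F)$. The family of the covers $F_N$ over $C$ satisfies the hypotheses of Proposition \ref{prop_curves} or of Proposition \ref{prop_surfaces}. So all its fibers are birational to one variety $V$ of general type.

Each fiber of $g$ is then birational to the quotient of $V$ by a subgroup of the finite group ${\rm Bir}(V)$. Hence only finitely many birational classes occur. Each class is closed in $C$, so only one occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main_torelli}]
Choose $N$ so that the generic rank $\varrho$ of the period map of $\bE_N$ is maximal. If $N'\subset N$, then $\bV^i_N$ is a direct summand of $\bV^i_{N'}$. By Lemma \ref{lem_end} and maximality, the differentials of the period maps of $\bE_N$ and $\bE_{N'}$ have the same kernel on a dense open set.

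The fibers of a period map are algebraic \cite{CDK95,BBT23}. Let $u\in U$ be very general, and let $Z$ be the irreducible component through $u$ of the fiber of the period map of $\bE_N$. It is closed of codimension $\varrho$. The period map of each $\bE_{N'}$ with $N'\subset N$ is constant on $Z$ near $u$, and hence on all of $Z$. The same follows for an arbitrary $N''$ by considering $N''\cap N$.

The pullback of $f$ to a resolution of $Z$ again satisfies (A) or (B). It is birationally isotrivial by Proposition \ref{prop_isotrivial}. Hence $\Var(f)\leq\operatorname{codim}Z=\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main_hyperbolic}]
If $\Var(f)>0$, some $\bE_N$ has a non-constant period map. By Lemma \ref{lem_tits} its monodromy group contains a non-abelian free group. This group is a quotient of $\pi_1(U)$, and free subgroups lift. This proves (1).

If $\Var(f)=\dim U$, some $\bE_N$ has a generically immersive period map. By Zuo \cite{Zuo00}, the logarithmic cotangent bundle of the base of such a variation is weakly positive. This proves (2).
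\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
The local systems $\bE_N$ are defined on $U$ even when $U$ is singular. Let $Z\subset U$ be a positive dimensional closed subvariety and $\widetilde Z\to Z^\nu$ a resolution. Birational canonically polarized manifolds are isomorphic, so the pullback of the family to $\widetilde Z$ is not birationally isotrivial.

By Proposition \ref{prop_isotrivial} and Lemma \ref{lem_tits}, the monodromy group of some $\bE_N$ on $\widetilde Z$ contains a non-abelian free group. This monodromy factors through
$$\pi_1(\widetilde Z)\to\pi_1(Z^\nu)\to\pi_1(U).$$
Hence both $\pi_1(Z^\nu)$ and its image in $\pi_1(U)$ contain non-abelian free groups.
\end{proof}

\end{document}
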